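# Weighted Norm Estimates and Weak Type (1,1) Bounds for Non-Homogeneous Rough Singular Integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study singular integrals with kernel $h(|y|)\Omega(y)|y|^{-n}$, where $\Omega\in L\log L$ and neither factor has any regularity. We prove that they and their maximal truncations are of weak type $(1,1)$. For bounded $h$ this answers a question recorded by Bhojak and Mohanty. The result is the endpoint of a weighted theorem for $1\le p<\infty$. For $p>1$ that theorem extends one of Ojanen to maximal truncations, gives an explicit integrability exponent for $h$, and removes the extra power on the weight when $h$ is bounded.

## Introduction

The operators
$$
Tf(x)=\mathrm{p.v.}\int_{\mathbb R^n}\frac{\Omega(y)}{|y|^n}h(|y|)f(x-y)\,dy,\qquad n\ge2,
$$
go back to R. Fefferman [11]. Throughout, $\Omega\ne0$ is positively homogeneous of degree zero, belongs to $L\log L(S^{n-1})$, and has mean value zero on the sphere. The function $h$ is subject only to a size condition. We estimate the maximal truncation
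$$
T^*f(x)=\sup_{0<t_1<t_2<\infty}\Big|\int_{t_1<|y|\le t_2}\frac{\Omega(y)}{|y|^n}h(|y|)f(x-y)\,dy\Big|
$$
on the spaces $L^p_w=L^p(\mathbb R^n,w\,dx)$, $1\le p<\infty$.

For $p>1$, unweighted bounds are in Al-Salman and Pan [1] and Sato [17]. Weighted bounds were found by Duoandikoetxea and Rubio de Francia [9] for bounded $\Omega$, and by Watson [21] for $\Omega\in L^q$. Watson and Wheeden [22] reached $L\log L$ when $h\equiv1$, by testing the weight on rectangles that cover a star-shaped set attached to $\Omega$. Ojanen [16] extended their theorem to rough $h$ and to individual truncations. His hypothesis on the weight contains an extra power $r>1$, which he removes for bounded $h$ when $p=2$. The integrability exponent required of $h$ is left unspecified.

The known results for $p=1$ need regularity in one of the two factors. Christ and Rubio de Francia [7] allow bounded $h$ when $\Omega$ is Lipschitz. Seeger [18] allows $\Omega\in L\log L$ when the kernel is regular in the radial variable. Weighted versions are due to Vargas [20] and to Fan and Sato [10]. For $h\equiv1$, Lai [14] recently proved the weak type of $T^*$; see [3] for variational and [5, 23] for weighted extensions. Bhojak and Mohanty [2, §1] note that the weak type $(1,1)$ of $T$ itself is not known when $h\in L^\infty$ and $\Omega\in L\log L$.

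Theorem 1.3 below proves this weak type estimate. It does so for $T^*$, with weights, and for $h$ with bounded $L^\sigma$ averages for any $\sigma>1$. For $p>1$ it contains the weighted singular integral estimates of [16], and it allows $r=1$ for every $p$ when $h$ is bounded.

The endpoint argument starts from Seeger's decomposition into sectors, which disposes of the frequencies nearly parallel or nearly perpendicular to a sector. At the remaining frequencies $h$ and $\Omega$ must oscillate at comparable rates. Two new steps treat this part. The first is a gain at a single scale, which comes from the product structure of the kernel in polar coordinates. The second sums the scales: since $\Omega$ is the same at every scale, a fixed frequency meets a different Littlewood–Paley piece of $\Omega$ at each of them.

The results are stated in Section 1, and Section 2 collects preliminary estimates. Section 3 treats $p>1$. The two steps just described occupy Sections 4 and 5, and Section 6 completes the case $p=1$.

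Constants $C$ may vary between occurrences. We write $x'=x/|x|$, $D_jg(x)=2^{-jn}g(2^{-j}x)$, and $M$ for the Hardy–Littlewood maximal operator. We put $\langle g\rangle_{q,E}=(|E|^{-1}\int_E|g|^q)^{1/q}$, with the essential supremum when $q=\infty$.

## 1. Statement of main results

**Definition 1.1.** For $1<\sigma\le\infty$, the class $\mathcal H(\sigma)$ consists of the measurable functions $h$ on $(0,\infty)$ with $\sup_{t>0}\langle h\rangle_{\sigma,(0,t)}<\infty$.

For finite $\sigma$ this is the class used in [16], and $\mathcal H(\infty)=L^\infty$.

**Definition 1.2.** Let $\Theta_0=\{\theta\in S^{n-1}:|\Omega(\theta)|\le1\}$ and $\Theta_m=\{\theta\in S^{n-1}:2^{(m-1)n}<|\Omega(\theta)|\le2^{mn}\}$ for $m\ge1$. Put
$$
S_m=\{x:\ x'\in\Theta_m,\ |x|^n\le|\Omega(x')|\}.
$$
A *cover* is a countable family $\{R_{m,k}\}$ of rectangles centered at the origin, of any orientation, with $S_m\subset\bigcup_kR_{m,k}$ up to a null set for each $m$.

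The stratified starlike covers of [16] are covers in this sense. We denote by $\mathcal B(R)$ the family of translates and isotropic dilates of $R$. A weight is a measurable function that is positive and finite almost everywhere.

**Theorem 1.3.** *Let $1\le p<\infty$ and $1<\sigma\le\infty$, and let $p_1\in[p,\infty]$ and $p_2\in[p',\infty]$ satisfy*
$$
\frac1{p_1}+\frac1{p_2}=\frac1{\sigma'}. \tag{1.1}
$$
*Let $\{R_{m,k}\}$ be a cover and $w$ a weight such that*
$$
\langle w^{1/p}\rangle_{p_1,R}\,\langle w^{-1/p}\rangle_{p_2,R}\le\frac{K_{m,k}}{|R_{m,k}|},\qquad R\in\mathcal B(R_{m,k}), \tag{1.2}
$$
*where*
$$
\sum_{m,k}(m+1)K_{m,k}<\infty. \tag{1.3}
$$
*Then for every $h\in\mathcal H(\sigma)$ the following hold.*

*(a) If $p>1$, then $\|T^*f\|_{p,w}\le C\|f\|_{p,w}$.*

*(b) If $p=1$, then $w(\{T^*f>\lambda\})\le C\lambda^{-1}\|f\|_{1,w}$ for all $\lambda>0$.*

*In both cases the truncated integrals converge almost everywhere as $t_1\to0$ and $t_2\to\infty$, for every $f\in L^p_w$.*

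**Remark 1.4.** The main theorem of [16] assumes (1.2) and (1.3) with $(p_1,p_2)=(p,rp')$ if $1<p\le2$, and with $(p_1,p_2)=(rp,p')$ if $p\ge2$, for some $r>1$. It concludes that the truncations are uniformly bounded if $\sigma$ is large enough. Under the same hypotheses Theorem 1.3 bounds $T^*$, with $\sigma=r'p'$ and $\sigma=r'p$ respectively. Either hypothesis may now be used for any $p>1$. For bounded $h$ we may take $(p_1,p_2)=(p,p')$, that is, $r=1$. We do not claim that the conditions are necessary.

**Remark 1.5.** The case $r=1$ admits new weights. Let $n=2$, $w(x)=|x|^{-1}$ and $\theta_m=4^{-m}m^{-4}$ for $m\ge1$. Let $\Omega$ be odd, equal to $4^m$ on the arcs $(\theta_m/2,\theta_m]$, and zero elsewhere on $[0,\pi)$. Then $S_m$ lies in the rectangle $[-2^m,2^m]\times[-2^m\theta_m,2^m\theta_m]$, and both sets have area comparable to $m^{-4}$.

On a rectangle of eccentricity $E$, the average of $w$ is at most $C\log(2E)$ times its infimum. Hence (1.2) holds with $(p_1,p_2)=(p,p')$ and $K_{m,1}=Cm^{-3}$ for all $p\ge1$, and (1.3) follows.

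With $(p_1,p_2)=(rp,p')$, however, the left side of (1.2) is at least $cE^{1/(r'p)}$ on a centered rectangle. The rectangles $R_{m,k}$ allowed in [16] have $E\ge c4^m$. So for $p>2$ the hypothesis of [16] fails for every $r>1$.

**Corollary 1.6.** *If $h\in\mathcal H(\sigma)$ for some $\sigma>1$, then $T$ and $T^*$ are of weak type $(1,1)$ for Lebesgue measure. If $\Omega$ and $h$ are bounded, they are of weak type $(1,1)$ for every $w\in A_1$.*

*Proof.* Cover $S_0$ by one cube. For $m\ge1$ the rectangles can be chosen with $\sum_k|R_{m,k}|\le C|S_m|$; see [4, pp. 248–249] or [16, §1]. Since $n|S_m|=\int_{\Theta_m}|\Omega|$ and $\Omega\in L\log L$, conditions (1.2) and (1.3) hold for $w\equiv1$ with $K_{m,k}=|R_{m,k}|$. If $\Omega$ is bounded, finitely many cubes form a cover. ∎

## 2. Preliminaries

We normalize $h$ so that the supremum in Definition 1.1 is at most $1$. Polar coordinates then give $\langle h(|\cdot|)\rangle_{\sigma,R}\le n$ for every rectangle $R$ centered at the origin. For a function $\Phi$ on the sphere let
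$$
H_j[\Phi](y)=h(|y|)\Phi(y')|y|^{-n}\chi_{\{2^j<|y|\le2^{j+1}\}}.
$$

### 2.1. Averages over rectangles

Let $[w]_{R_0}$ be the supremum of the left side of (1.2) over $R\in\mathcal B(R_0)$. By Hölder's inequality $[w]_{R_0}\ge1$.

**Lemma 2.1.** *Let the exponents be as in Theorem 1.3. If $g$ is supported in a rectangle $R_0$ centered at the origin, then*
$$
\|g*f\|_{p,w}\le C_n|R_0|\,\langle g\rangle_{\sigma,R_0}[w]_{R_0}\|f\|_{p,w}.
$$

*Proof.* Tile $\mathbb R^n$ by translates $R$ of $R_0$. On $R$ we have $g*f=g*(f\chi_{2R})$. Put $1/q_1=1/p-1/p_1$ and $1/q_2=1/p+1/p_2$. By (1.1) and Young's inequality,
$$
\langle g*f\rangle_{q_1,R}\le C|R_0|\langle g\rangle_{\sigma,R_0}\langle f\rangle_{q_2,2R}.
$$
Hölder's inequality on each side gives
$$
\langle w^{1/p}(g*f)\rangle_{p,R}\le C|R_0|\langle g\rangle_{\sigma,R_0}[w]_{R_0}\langle w^{1/p}f\rangle_{p,2R}.
$$
Raise this to the power $p$ and sum over $R$. ∎

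Condition (1.2) for any one rectangle implies $[w]_{Q_0}<\infty$ for the centered unit cube $Q_0$. This says that $w^{p_1/p}\in A_{1+p_1/p_2}$ if $p_1<\infty$, and that $w^{-p_2/p}\in A_1$ if $p_1=\infty$. An $A_q$ weight remains in $A_q$ when raised to a power slightly above $1$ [8]. Hence, for some $\vartheta\in(0,1]$,
$$
[w^{1+\vartheta}]_{Q_0}<\infty,\qquad\text{and in particular}\quad w,\ w^{1+\vartheta}\in A_p. \tag{2.1}
$$
Lemma 2.1 now gives
$$
\big\||H_j[1]|*f\big\|_{p,v}\le C\|f\|_{p,v}\qquad\text{for } v=w \text{ and } v=w^{1+\vartheta}. \tag{2.2}
$$

Put $K_m=2^{-m}+\sum_kK_{m,k}$. Then $\sum_m(m+1)K_m<\infty$ and $\int_{\Theta_m}|\Omega|=n|S_m|\le nK_m$. Moreover,
$$
\big\||H_j[\Omega\chi_{\Theta_m}]|*f\big\|_{p,w}\le CK_m\|f\|_{p,w}. \tag{2.3}
$$
For $m=0$ this follows from (2.2). For $m\ge1$ and $t=2^{j+2-m}$, the kernel is at most $4^nt^{-n}|h|\chi_{tS_m}$, and we apply Lemma 2.1 to each rectangle $tR_{m,k}$.

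By (2.3), the part of $T^*$ in which $t_1,t_2$ range over a compact subset of $(0,\infty)$ is well defined and bounded on $L^p_w$. It therefore suffices to prove (a) and (b) for a dense class of functions. The convergence statement follows from (a) and (b), since the limit exists everywhere when $f\in C^1_0$.

### 2.2. Fourier transform estimates and Littlewood–Paley theory

There is $\delta=\delta(\sigma)\in(0,1)$ such that
$$
|\widehat{H_j[\Phi]}(\xi)|\le C\|\Phi\|_\infty|2^j\xi|^{-\delta}. \tag{2.4}
$$
We recall the argument from [9]. Let $|\Phi|\le1$ and $I(r)=\int\Phi(\theta)e^{-2\pi ir\theta\cdot\xi}d\theta$. Then $|I|\le C$ and
$$
\int_1^2|I(r)|^2dr\le C\iint|(\theta_1-\theta_2)\cdot\xi|^{-1/2}d\theta_1d\theta_2\le C|\xi|^{-1/2}.
$$
Hölder's inequality and scaling give (2.4).

Fix a smooth radial function $0\le\varphi\le1$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Let $P_j$ have multiplier $\varphi(2^j\xi)$. Given an integer $N\ge2$, put
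$$
Q_j=P_{j-N}-P_j,\qquad \tilde Q_j=P_{j-N-1}-P_{j+1},
$$
so that $\tilde Q_jQ_j=Q_j$. When $j$ runs over one residue class modulo $N$, the multipliers of $\sum\pm Q_j$ and $\sum\pm\tilde Q_j$ satisfy Mikhlin's conditions of every order, uniformly in $N$ and the signs. They are therefore uniformly bounded on $L^p_w$ for $w\in A_p$, $1<p<\infty$ [13]. Khinchin's inequality and duality give, uniformly in $N$,
$$
\Big\|\Big(\sum_j|Q_jf|^2\Big)^{1/2}\Big\|_{p,w}\le C\|f\|_{p,w},\qquad
\Big\|\sum_j\tilde Q_jf_j\Big\|_{p,w}\le C\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_{p,w}. \tag{2.5}
$$

## 3. Proof of the strong type estimates

We separate the scales by an amount that depends on the size of $\Omega$, as in [1, 17]. In place of the starlike maximal theorem of [16], we use a bootstrap of the kind introduced in [15] and [9].

Fix $m$. Let $\Omega_m$ be $\Omega\chi_{\Theta_m}$ minus its mean value, and let $T_m^*$ be the corresponding maximal truncation. Since $\Omega=\sum_m\Omega_m$, it is enough to prove
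$$
\|T^*_mf\|_{p,w}\le C(m+1)K_m\|f\|_{p,w}. \tag{3.1}
$$

### 3.1. The decompositions

Take $\phi\in C_0^\infty(B(0,1))$ with $\phi\ge0$ and $\int\phi=1$, and put
$$
\nu_j=H_j[\Omega_m],\qquad\tilde\nu_j=|\nu_j|-\|\nu_j\|_1D_j\phi.
$$
Note that $\|\nu_j\|_1\le CK_m$. Let $(\gamma_j)$ be either of these two sequences.

By (2.2) and (2.3), convolution with $\gamma_j$ has norm at most $CK_m$ on $L^p_w$. It has norm at most $C2^{mn}$ on $L^1$, on $L^\infty$ and on $L^p_{w^{1+\vartheta}}$. From $\int\gamma_j=0$ and (2.4), which also holds with $|h|$ in place of $h$, we get
$$
|\hat\gamma_j(\xi)|\le C2^{mn}\min(|2^j\xi|,|2^j\xi|^{-1})^\delta.
$$
Thus for $|l|\ge2$ the operator $f\mapsto\gamma_j*\tilde Q_{j+lN}f$ has norm at most $C2^{mn-\delta N(|l|-1)}$ on $L^2$.

The Riesz–Thorin theorem gives the same bound on $L^p$ with a smaller $\delta$. Interpolation with change of measure [19] between the weights $1$ and $w^{1+\vartheta}$ then gives it on $L^p_w$, with some $\delta'>0$ independent of $m$ and $N$. Choose $N=N_0(m+1)$, where $N_0\ge2$ is an integer with $\delta'N_0\ge n+1$. Since $K_m\ge2^{-m}$, we obtain
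$$
\|\gamma_j*\tilde Q_{j+lN}f\|_{p,w}\le CK_m2^{-|l|}\|f\|_{p,w}\qquad\text{for all } j,l\in\mathbb Z. \tag{3.2}
$$

For a finite subset $E$ of a residue class modulo $N$, define
$$
U^E_lf=\sum_{j\in E}\gamma_j*Q_{j+lN}f.
$$
Split $E=E_1\cup E_2$ according to the residue modulo $2N$. For $i\in E_1$, the part of $U_l^{E_1}f$ with $j\ge i$ equals $P_{i+lN-N-1}U_l^{E_1}f$, and likewise for $E_2$. Since $f=\sum_lQ_{j+lN}f$ for test functions,
$$
\max_i\Big|\sum_{j\in E,\ j\ge i}\gamma_j*f\Big|\le C\sum_l\big(MU_l^{E_1}f+MU_l^{E_2}f\big). \tag{3.3}
$$

### 3.2. The bootstrap

We claim that
$$
\|U_l^Ef\|_{p,w}\le CK_m2^{-|l|/2}\|f\|_{p,w}. \tag{3.4}
$$
The hypotheses are unchanged when $(p,w,p_1,p_2)$ is replaced by $(p',w^{1-p'},p_2,p_1)$ and $\Omega$ is reflected. We take $N_0$ large enough for both sets of data. By duality we may then assume $p\le2$.

Let $B$ be $K_m$ plus the norm on $L^p_w$ of $f\mapsto\max_{j\in E}|\nu_j|*|f|$. This is finite because $E$ is finite. Consider the map
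$$
(f_j)_{j\in E}\mapsto(\gamma_j*\tilde Q_{j+lN}f_j)_{j\in E}.
$$
By (3.2) it has norm at most $CK_m2^{-|l|}$ on $L^p_w(\ell^p)$. Since $|\tilde Q_jf|\le CMf$, it has norm at most $CB$ on $L^p_w(\ell^\infty)$. Interpolate to $L^p_w(\ell^2)$, write $Q_j=\tilde Q_j\tilde Q_jQ_j$, and use (2.5). For every $E'\subset E$ this gives
$$
\|U_l^{E'}f\|_{p,w}\le C(K_m2^{-|l|})^{p/2}B^{1-p/2}\|f\|_{p,w}. \tag{3.5}
$$

Now take $\gamma_j=\tilde\nu_j$. We have $|\nu_j|*|f|\le\big|\tilde\nu_j*|f|\big|+CK_mMf$, and a single term is a difference of two partial sums. So (3.3) and (3.5) yield
$$
B\le CK_m+CK_m^{p/2}B^{1-p/2}.
$$
Hence $B\le CK_m$, and (3.5) gives (3.4) for both sequences.

For any $1<p<\infty$, insert (3.4) in (3.3), let $E$ exhaust its residue class, and add the $N$ classes. It follows that
$$
\sup_{i\le i'}\Big|\sum_{j=i}^{i'}\nu_j*f\Big|+2\sup_j|\nu_j|*|f|
$$
has $L^p_w$ norm at most $CNK_m\|f\|_{p,w}$. This function dominates $T_m^*f$, which proves (3.1) and Theorem 1.3(a). ∎

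## 4. An estimate at a single scale

In this section and the next, constants depend only on $n$. Call $\mu\in L^1(\mathbb R^n)$ *$\rho$-diffuse* if
$$
\int_{B(x,t)}|\mu|\le(4t)^n\qquad\text{for all } x\in\mathbb R^n,\ t\ge\rho.
$$
If $W\ge0$ is positive wherever $v\ne0$, Schwarz's inequality gives
$$
\|v*\mu\|_2^2\le\big\|W*|\mu|\big\|_\infty\,\|\mu\|_1\int\frac{|v|^2}{W}. \tag{4.1}
$$
The next result gains a factor $\tau$ over this bound for functions that are products in polar coordinates.

**Proposition 4.1.** *Let $0<\tau\le1/2$ and $\lambda\ge\tau^{-54}$. Let $u(x)=g(|x|)\Phi(x')$, where $g\in W^{1,2}(\mathbb R)$ is supported in $[1/2,3]$, $\Phi\in W^{1,2}(S^{n-1})$, and*
$$
\|g\|_2+\lambda^{-1}\|g'\|_2\le1,\qquad\|\Phi\|_\infty+\lambda^{-1}\|\nabla\Phi\|_2\le1.
$$
*If $\mu$ is $\tau^{28}$-diffuse, then*
$$
\int_{\lambda/2\le|\xi|\le2\lambda}|\hat u\hat\mu|^2\,d\xi\le C\tau\|\mu\|_1. \tag{4.2}
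$$

The proof splits $g$ locally into a part with few frequencies and a part with no large frequency. Decompositions of this kind were used for smoothing inequalities by Christ, Durcik and Roos [6].

### 4.1. The decomposition

Put
$$
\eta=\tau^6,\qquad L=\tau^{-26},\qquad d=\tau^{27},\qquad\ell=L/\lambda,
$$
so that
$$
\ell/d\le\tau,\qquad \ell d\lambda=\tau. \tag{4.3}
$$

A smooth partition of unity splits $g$ into $O(1/d)$ functions $g_J$, each supported in an interval of length $d$. Since $\lambda d\ge1$, the numbers $\|g_J\|_2+\lambda^{-1}\|g_J'\|_2$ have square sum at most $C$, and hence sum at most $Cd^{-1/2}$. It therefore suffices to prove (4.2) with right side $C\tau d\|\mu\|_1$, when $g$ is in addition supported in an interval of length $d$.

Choose a smooth function $0\le\zeta\le1$ that equals $1$ on this interval, is supported in its double, and satisfies $|\zeta'|\le C/d$. Divide the frequency axis into intervals $I$ of length $1/\ell$, and define $g_I$ by $\hat g_I=\chi_I\hat g$. Call $I$ *heavy* if $\|g_I\|_2^2>\eta$. There are at most $1/\eta$ heavy intervals. Let $g_\flat$ be the sum of the remaining $g_I$. Then $u=\sum_{I\text{ heavy}}u_I+v$, where
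$$
u_I(x)=(\zeta g_I)(|x|)\Phi(x'),\qquad v(x)=(\zeta g_\flat)(|x|)\Phi(x').
$$
Each of these functions has $L^2$ norm at most $C$, and its gradient has $L^2$ norm at most $C\lambda$.

### 4.2. The heavy intervals

Fix a heavy interval $I$ with center $t_I$. Let $e$ run over a maximal $d$-separated subset of the sphere. Using a smooth partition of unity on the sphere at scale $d$, write $u_I=\sum_eu_e$, with $|x'-e|\le2d$ on the support of $u_e$. Each $u_e$ is supported in a ball of radius $Cd$, and
$$
\sum_e\big(\|u_e\|_2^2+\lambda^{-2}\|\nabla u_e\|_2^2\big)\le C.
$$

The derivative $e\cdot\nabla u_e$ differs from the radial derivative of $u_e$ by at most $2d|\nabla u_e|$. Also $\|g_I'-2\pi it_Ig_I\|_2\le C/\ell$. Hence, by (4.3),
$$
\sum_e\|(e\cdot\nabla-2\pi it_I)u_e\|_2^2\le C(\ell^{-1}+d^{-1}+d\lambda)^2\le C\ell^{-2}.
$$
Apply (4.1) to $u_e$ and to $(e\cdot\nabla-2\pi it_I)u_e$, with $W$ the characteristic function of a ball of radius $Cd$. By Plancherel's theorem,
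$$
\sum_e\int(1+\ell^2|\xi\cdot e-t_I|^2)|\hat u_e\hat\mu|^2d\xi\le Cd^n\|\mu\|_1. \tag{4.4}
$$

A slab of width $\varrho\ge d$ meets the sphere in a set of measure at most $C\varrho^{1/2}$, so it contains at most $Cd^{1-n}\varrho^{1/2}$ of the points $e$. Using this with $\varrho$ comparable to $2^i/L$, $i\ge0$, we find for $\lambda/2\le|\xi|\le2\lambda$ that
$$
\sum_e(1+\ell^2|\xi\cdot e-t_I|^2)^{-1}\le Cd^{1-n}L^{-1/2}.
$$
By Schwarz's inequality in $e$ and (4.4), the integral in (4.2) for $u_I$ is at most $CdL^{-1/2}\|\mu\|_1$. For the sum over all heavy intervals it is therefore at most
$$
C\eta^{-2}L^{-1/2}d\,\|\mu\|_1=C\tau d\,\|\mu\|_1.
$$

### 4.3. The remaining part

Let $\Lambda(x)=\int v(z)\overline{v(z+x)}\,dz$, so that $|\Lambda|\le C$. We claim that
$$
|\Lambda(x)|\le C\tau\qquad\text{when }\tau d\le|x|\le d. \tag{4.5}
$$

Assume this for the moment. Let $\mu_Q=\mu\chi_Q$, where $Q$ runs over a grid of cubes of diameter $d$. Since $\mu$ is $\tau d$-diffuse,
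$$
\|v*\mu_Q\|_2^2\le\iint|\Lambda(y_1-y_2)\mu_Q(y_1)\mu_Q(y_2)|\,dy_1dy_2\le C\big(\tau d^n+(\tau d)^n\big)\|\mu_Q\|_1.
$$
The support of $v$ lies in a shell of width $2d$. So each point lies in the supports of at most $Cd^{1-n}$ of the functions $v*\mu_Q$. Hence $\|v*\mu\|_2^2\le C\tau d\|\mu\|_1$, as required.

To prove (4.5), let $0\le t\le\ell$ and substitute $z+tz'$ for $z$. The Jacobian is $1+O(\ell)$, so
$$
\Lambda(x)=\int v(z+tz')\,\overline{v(z+x+tz')}\,dz+O(\tau).
$$
The integrand is supported in $1/4\le|z|\le4$. On this annulus the maps
$$
z\mapsto z+x+t\big((1-\theta)z'+\theta(z+x)'\big),\qquad0\le\theta\le1,
$$
are uniformly bi-Lipschitz, and their derivatives in $\theta$ are $O(\ell d)$. We may therefore replace $tz'$ by $t(z+x)'$ in the second factor, with an error of at most $C\ell d\|\nabla v\|_2\le C\tau$.

Each factor has now been shifted along its own radius, which does not affect $\Phi$. Removing the shift from $\zeta$ costs $C\ell/d\le C\tau$. Average over $t$, and write $r_1=|z|$ and $r_2=|z+x|$. Since $|\Phi|\le1$, we obtain
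$$
|\Lambda(x)|\le C\tau+\int\zeta(r_1)\zeta(r_2)|\Gamma(r_1,r_2)|\,dz, \tag{4.6}
$$
where
$$
\Gamma(r_1,r_2)=\frac1\ell\int_0^\ell g_\flat(r_1+t)\overline{g_\flat(r_2+t)}\,dt.
$$
No interval $I$ carries more than $\eta$ of the integral of $|\hat g_\flat|^2$. Plancherel's theorem in $\mathbb R^2$ thus gives
$$
\|\Gamma\|_2^2\le C\iint\frac{|\hat g_\flat(\xi_1)|^2|\hat g_\flat(\xi_2)|^2}{(1+\ell|\xi_1-\xi_2|)^2}\,d\xi_1d\xi_2\le C\eta. \tag{4.7}
$$

Let $y$ be the common distance of $z$ and $z+x$ from the line $\mathbb Rx$. We have $2|\Gamma(r_1,r_2)|\le\Gamma(r_1,r_1)+\Gamma(r_2,r_2)$ and $\int\Gamma(r,r)\,dr\le1$. By polar coordinates, the region $y\le\tau$ contributes at most $C\tau^{n-1}$ to (4.6).

In the region $y>\tau$, integrate first over the directions perpendicular to $x$. In a half-plane bounded by $\mathbb Rx$, the map $z\mapsto(r_1,r_2)$ is injective, with Jacobian $|x|y/(r_1r_2)$. So $dz$ becomes
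$$
c_n\,r_1r_2\,y^{n-3}|x|^{-1}\,dr_1dr_2\le C\tau^{-2}d^{-1}\,dr_1dr_2.
$$
By Schwarz's inequality and (4.7), this region contributes at most $C\tau^{-2}d^{-1}\cdot d\,\eta^{1/2}=C\tau$. This proves (4.5) and Proposition 4.1. ∎

## 5. Summation over the scales

By an *atomic family* we mean a finite set $\mathcal Q$ of disjoint dyadic cubes, together with functions $f_Q$ supported in $Q$ such that $\int f_Q=0$ and $\|f_Q\|_1\le|Q|$. We write $|\mathcal Q|=\sum_Q|Q|$, and $F_i$ for the sum of the $f_Q$ over the cubes of side $2^i$.

We consider kernels of the form
$$
H_j=D_jk_j,\quad k_j(x)=g_j(|x|)\Phi(x'),\qquad|g_j|\le\chi_{[1,2]},\quad|\Phi|\le1. \tag{5.1}
$$
They need not have any cancellation, but it is essential that $\Phi$ does not depend on $j$.

**Proposition 5.1.** *There is $\delta_0=\delta_0(n)\in(0,1)$ with the following property. For kernels (5.1) and each integer $s\ge1$, there is a splitting $H_j=H_j'+H_j''$ such that, for every atomic family,*
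$$
\sum_j\|H_j'*F_{j-s}\|_1+\Big\|\sum_jH_j''*F_{j-s}\Big\|_2^2\le C2^{-\delta_0s}|\mathcal Q|.
$$

For smooth $g_j$ this is due to Seeger [18].

### 5.1. The decompositions

Put
$$
\tau=2^{-s/108},\qquad A=\tau^{-1/6},\qquad\varepsilon=A^{-c},
$$
where $c=c(n)\in(0,1)$ is chosen at the end. For bounded $s$ we may take $H_j'=H_j$. So we assume that $s$ is large and $\varepsilon<1/100$. We write $X\lessapprox Y$ if $X\le C\varepsilon^{-C}Y$, with $C$ depending only on $n$.

Partition the sphere into measurable sets $E_e\subset B(e,\varepsilon)$, where $e$ runs over a maximal $\varepsilon$-separated set. Let $k_j^e(x)=k_j(x)\chi_{E_e}(x')$. When $e$ is fixed we use coordinates $x=(x_1,\bar x)$ with $x_1=x\cdot e$.

Let $\Pi_e$ have a multiplier $0\le\pi_e\le1$ that is homogeneous of degree zero, has derivatives of order $i$ of size $O(\varepsilon^{-i})$ on the sphere, and satisfies
$$
\pi_e(\xi)=1\ \text{ if }\min(|\xi_1|,|\bar\xi|)\le8\varepsilon|\xi|,\qquad
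\pi_e(\xi)=0\ \text{ if }\min(|\xi_1|,|\bar\xi|)\ge16\varepsilon|\xi|.
$$
Define $\kappa_l=\kappa_l^e$ by
$$
\hat\kappa_l(\xi)=(1-\pi_e(\xi))\big(\varphi(2^{-l}\xi)-\varphi(2^{1-l}\xi)\big).
$$
Then $\kappa_l=D_{-l}\kappa_0$, and each fixed Schwartz seminorm of $\kappa_0$ is $\lessapprox1$. We have $k_j=\mathrm I_j+\mathrm{II}_j+\mathrm{III}_j$ in $L^2$, where
$$
\mathrm I_j=\sum_e\Pi_ek_j^e,\qquad
\mathrm{II}_j=\sum_e\sum_{l\le s/2}\kappa_l^e*k_j^e,\qquad
\mathrm{III}_j=\sum_e\sum_{l>s/2}\kappa_l^e*k_j^e.
$$

### 5.2. Term I

Here we follow [18]. Let $\mathcal T_j=\{|x_1|\le2^{j+1},\ |\bar x|\le\varepsilon2^{j+1}\}$ and $\psi_j=2^{-jn}\chi_{\mathcal T_j}$, so that $|D_jk_j^e|\le\psi_j$. For $i\le j$ we have $\psi_j*\psi_i\le C\varepsilon^{n-1}2^{-jn}\chi_{2\mathcal T_j}$.

Since $\varepsilon\ge2^{-s}$, the cubes of $\mathcal Q$ of side at most $2^{j-s}$ that meet a given translate of $2\mathcal T_j$ have total measure at most $C\varepsilon^{n-1}2^{jn}$. Thus
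$$
\Big\|\sum_jD_jk_j^e*F_{j-s}\Big\|_2^2\le2\sum_j\int|F_{j-s}|\sum_{i\le j}\psi_j*\psi_i*|F_{i-s}|\le C\varepsilon^{2n-2}|\mathcal Q|.
$$
There are $O(\varepsilon^{1-n})$ directions, and $\sum_e\pi_e^2\le C\varepsilon^{2-n}$. Plancherel's theorem and Schwarz's inequality give
$$
\Big\|\sum_jD_j\mathrm I_j*F_{j-s}\Big\|_2^2\le C\varepsilon|\mathcal Q|. \tag{5.2}
$$

### 5.3. Term II

From $\|\nabla\kappa_l\|_1\lessapprox2^l$ we get $\|\nabla\mathrm{II}_j\|_1\lessapprox2^{s/2}$. The cancellation of the $f_Q$ then gives
$$
\sum_j\|D_j\mathrm{II}_j*F_{j-s}\|_1\lessapprox2^{-s/2}|\mathcal Q|. \tag{5.3}
$$

### 5.4. Term III

The number of directions is $\lessapprox1$, so we fix $e$. On $x_1>0$ write $k_j^e(x)=g_j(|x|)\,\omega(\bar x/x_1)$. Here $\omega$ is a function on $\mathbb R^{n-1}$, bounded by $1$ and supported in $B(0,2\varepsilon)$.

Decompose $g_j=\sum_{a\ge0}g_{j,a}$ by restricting the Fourier transform to $\{|\xi|\le1\}$ for $a=0$ and to $\{2^{a-1}<|\xi|\le2^a\}$ for $a\ge1$. Decompose $\omega=\sum_{b\ge0}\omega_b$ in the same way. Put $\alpha_{j,a}=\|g_{j,a}\|_2$ and $\beta_b=\|\omega_b\|_2$, with the value zero for negative $a$ or $b$. Then
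$$
\sum_a\alpha_{j,a}^2\le1,\qquad\sum_b\beta_b^2\le C. \tag{5.4}
$$

Take a smooth cutoff $\zeta_1$ that equals $1$ on $[1,2]$ and is supported in $[1/2,3]$. Take a smooth cutoff $\zeta_2$ at scale $\varepsilon$ that equals $1$ on $B(0,2\varepsilon)$ and is supported in $B(0,3\varepsilon)$. Then $k_j^e=\sum_{a,b}u_{j,a,b}$ in $L^2$, where
$$
u_{j,a,b}(x)=(\zeta_1g_{j,a})(|x|)\,(\zeta_2\omega_b)(\bar x/x_1)\,\chi_{\{x_1>0\}}.
$$
The next lemma shows that only the terms with both $a$ and $b$ close to $l$ matter.

**Lemma 5.2.** *Let $l\ge0$ and $\Delta=\max(|a-l|,|b-l|)$. Then*
$$
\|(1+|x|)^n(\kappa_l*u_{j,a,b})\|_2\lessapprox2^{-\Delta/2}\alpha_{j,a}\beta_b.
$$

*Proof.* Write $u=u_{j,a,b}$ and $v=\kappa_l*u$, and normalize $\alpha_{j,a}=\beta_b=1$. By Young's inequality $\|(1+|x|)^{2n}v\|_2\lessapprox1$. So it is enough to prove $\|v\|_2\lessapprox2^{-\Delta}$.

The tensor product $g_{j,a}\otimes\omega_b$ has norm at most $C2^{-\max(a,b)}$ in $W^{-1,2}(\mathbb R^n)$. Multiplication by the cutoffs, followed by composition with the diffeomorphism $x\mapsto(|x|,\bar x/x_1)$, has norm $\lessapprox1$ on that space. Hence
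$$
\|v\|_2\lessapprox2^{l-\max(a,b)}. \tag{5.5}
$$

Next let $X=x\cdot\nabla$ and $Y=x_1\nabla_{\bar x}-\bar x\,\partial_1$. Since $X$ annihilates functions of $\bar x/x_1$ and $Y$ annihilates radial functions, $\|Xu\|_2\lessapprox2^a$ and $\|Yu\|_2\lessapprox2^b$. The commutator of $x_i\partial_k$ with convolution by $\kappa_l$ is convolution by $\partial_k(x_i\kappa_l)$, whose $L^1$ norm is $\lessapprox1$. So also $\|Xv\|_2\lessapprox2^a$ and $\|Yv\|_2\lessapprox2^b$.

On $U=\{x_1>1/4,\ |\bar x|<4\varepsilon x_1\}$ we have
$$
|\partial_1v|\le4|Xv|+4\varepsilon|\nabla v|,\qquad|\nabla_{\bar x}v|\le4|Yv|+4\varepsilon|\nabla v|.
$$
The support of $u$ is at distance at least $\varepsilon/C$ from the complement of $U$. Therefore
$$
\|\nabla v\|_{L^2(\mathbb R^n\setminus U)}\le C\varepsilon^{-1}\big\||x|\nabla\kappa_l\big\|_1\|u\|_2\lessapprox1.
$$
On the other hand, the support of $\hat\kappa_l$ forces both $\|\partial_1v\|_2$ and $\|\nabla_{\bar x}v\|_2$ to be at least $8\varepsilon\|\nabla v\|_2$. Absorbing the terms $4\varepsilon\|\nabla v\|_2$, we get $\|\nabla v\|_2\lessapprox2^{\min(a,b)}$. Hence $\|v\|_2\lessapprox2^{\min(a,b)-l}$. Together with (5.5), this is the required bound. ∎

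For each $l>s/2$ we split $u_{j,a,b}=u'+u''$ as follows. If $2^\Delta>A$, put $u'=0$. If $2^\Delta\le A$, define $u''$ by replacing $\omega_b$ with
$$
\omega_b''=\omega_b\min(1,A\beta_b/|\omega_b|).
$$
This is $\omega_b$ composed with a $1$-Lipschitz map of $\mathbb C$, and
$$
\|\omega_b''\|_\infty\le A\beta_b,\qquad\|\nabla\omega_b''\|_2\le C2^b\beta_b,\qquad\|\omega_b-\omega_b''\|_1\le\beta_b/A.
$$
Summing $\kappa_l*u'$ and $\kappa_l*u''$ over $e,l,a,b$ gives a splitting $\mathrm{III}_j=\mathrm{III}_j'+\mathrm{III}_j''$. By (5.4) and Lemma 5.2, both series converge absolutely in $L^2$.

We have $\|u'\|_1\le CA^{-1}\alpha_{j,a}\beta_b$, and only $O(\log^2A)$ pairs $(a-l,b-l)$ occur in $\mathrm{III}_j'$. Schwarz's inequality in $l$ and (5.4) give $\|\mathrm{III}_j'\|_1\lessapprox A^{-1/2}$. Therefore
$$
\sum_j\|D_j\mathrm{III}_j'*F_{j-s}\|_1\lessapprox A^{-1/2}|\mathcal Q|. \tag{5.6}
$$

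For the other part we claim that
$$
\|D_j(\kappa_l*u'')*F_{j-s}\|_2\lessapprox A^{-1/4}2^{-\Delta/4}\alpha_{j,a}\beta_b\|F_{j-s}\|_1^{1/2}. \tag{5.7}
$$
By scaling we may take $j=0$, and then $\mu=F_{-s}$ is $2^{-s}$-diffuse. If $2^\Delta>A$, the claim follows from Lemma 5.2 and (4.1) with $W=(1+|x|)^{-2n}$.

If $2^\Delta\le A$, we use Proposition 4.1 with $\lambda=2^l$. This is allowed because $2^l\ge2^{s/2}=\tau^{-54}$ and $\tau^{28}\ge2^{-s}$. For the radial and angular factors of $u''$, the two quantities in its hypothesis are $\lessapprox A\alpha_{j,a}$ and $\lessapprox A\beta_b$. We obtain (5.7) with the factor $A^2\tau^{1/2}=A^{-1}$, which is smaller than $A^{-1/4}2^{-\Delta/4}$.

It remains to sum (5.7). Fix the differences $a_0=a-l$ and $b_0=b-l$, and hence $\Delta$. Denote the function on the left of (5.7) by $G_{j,l}$, and put $G_{j,l}=0$ for $l\le s/2$. Its Fourier transform is supported where $2^{l-j-1}\le|\xi|\le2^{l-j+1}$. Group the terms according to $i=l-j$, and apply Schwarz's inequality in $j$:
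$$
\begin{aligned}
\Big\|\sum_{j,l}G_{j,l}\Big\|_2^2
&\le3\sum_i\Big(\sum_j\|G_{j,i+j}\|_2\Big)^2\\
&\lessapprox A^{-1/2}2^{-\Delta/2}\sum_i\Big(\sum_j\beta_{i+j+b_0}^2\Big)\Big(\sum_j\alpha_{j,i+j+a_0}^2\|F_{j-s}\|_1\Big)\\
&\lessapprox A^{-1/2}2^{-\Delta/2}|\mathcal Q|.
\end{aligned}
$$
In the last step we used (5.4) to sum the $\beta$'s over $j$ and then the $\alpha$'s over $i$. This is where we need $\Phi$ to be independent of $j$.

Taking square roots and summing over $(a_0,b_0)\in\mathbb Z^2$ and over $e$, we get
$$
\Big\|\sum_jD_j\mathrm{III}_j''*F_{j-s}\Big\|_2^2\lessapprox A^{-1/2}|\mathcal Q|. \tag{5.8}
$$

Now set $H_j'=D_j(\mathrm{II}_j+\mathrm{III}_j')$ and $H_j''=D_j(\mathrm I_j+\mathrm{III}_j'')$. Choose $c$ so small that the powers of $1/\varepsilon$ in (5.3), (5.6) and (5.8) are at most $A^{1/4}$. These three estimates and (5.2) prove Proposition 5.1. ∎

## 6. Proof of the weak type estimate

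### 6.1. Maximal truncations

For kernels (5.1), an integer $s\ge1$ and an atomic family, let
$$
\mathcal M_{\mathcal Q}=\sup_{t>0}\Big|\sum_j(H_j\chi_{\{|y|>t\}})*F_{j-s}\Big|.
$$
We estimate this by the Rademacher–Menshov method, as used by Krause and Lacey [12], Lai [14], and Bhojak and Shrivastava [3].

**Lemma 6.1.** *With $\delta_1=\delta_0/5$ we have $|\{\mathcal M_{\mathcal Q}>C2^{-\delta_1s}\}|\le C2^{-\delta_1s}|\mathcal Q|$.*

*Proof.* Put $\rho=2^{-\delta_1s}$. First restrict $t$ to powers of $2$. If $Q$ has side $2^{j-s}$, write $G_Q=H_j*f_Q=G_Q'+G_Q''$ according to Proposition 5.1.

Choose a cube $\hat Q\supset Q+B(0,2^{j+1})$ of side $2^{j+5}$ from one of the $3^n$ dyadic grids shifted by thirds. After splitting $\mathcal Q$, we may assume that only one grid occurs. Let $\mathcal Q_i$ consist of those $Q$ for which $\hat Q$ is contained in exactly $i$ distinct cubes of the form $\hat P$, $P\in\mathcal Q$.

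The cubes $\hat Q$ that contain a point $x$ form a chain, numbered $1,2,\dots$ in order of decreasing size. So each truncated sum at $x$ equals $\sum_{i\le I}\sum_{Q\in\mathcal Q_i}G_Q(x)$ for some $I\le\sum_Q\chi_{\hat Q}(x)$. Since $\sum_Q|\hat Q|\le C2^{ns}|\mathcal Q|$, we have $I\le2^{(n+1)s}$ outside a set of measure $C2^{-s}|\mathcal Q|$.

The set $\{1,\dots,I\}$ is a disjoint union of dyadic blocks $J$ of distinct lengths. Off the exceptional set, the supremum is therefore at most
$$
\sum_Q|G_Q'|+\sum_{k=0}^{(n+1)s}\Big(\sum_{\#J=2^k}\Big|\sum_{i\in J}\sum_{Q\in\mathcal Q_i}G_Q''\Big|^2\Big)^{1/2}.
$$
Apply Proposition 5.1 to single cubes in the first term, and to the subfamily belonging to each block in the second. The first term has $L^1$ norm at most $C2^{-\delta_0s}|\mathcal Q|$. The second has squared $L^2$ norm at most $Cs^22^{-\delta_0s}|\mathcal Q|$. Hence the dyadic supremum exceeds $\rho$ on a set of measure at most $Cs^2\rho^{-2}2^{-\delta_0s}|\mathcal Q|$.

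For general $t\in[2^j,2^{j+1})$, round $2^{-j}t$ down to a point $t_0\in[1,2)\cap(1+\rho\mathbb Z)$. This changes the sum by at most $2^{-jn}$ times the integral of $|F_{j-s}|$ over a shell of radius at most $2^{j+1}$ and width $\rho2^j$. Since $\rho\ge2^{-s}$, the change is at most $C\rho$.

The rounded sum is a dyadic truncation plus the single term $(H_j\chi_{\{|y|>2^jt_0\}})*F_{j-s}$. That term is a difference of two dyadic truncations for the kernels with radial parts $g_i\chi_{(t_0,2]}$, which are again of the form (5.1). There are $O(1/\rho)$ values of $t_0$. Consequently
$$
|\{\mathcal M_{\mathcal Q}>C\rho\}|\le Cs^2\rho^{-3}2^{-\delta_0s}|\mathcal Q|\le C\rho|\mathcal Q|.\qquad∎
$$

### 6.2. Insertion of the weight

We next interpolate with change of measure, in the manner of [20] and [10]. Let $w_Q=\operatorname{ess\,inf}_Qw$.

**Lemma 6.2.** *Suppose $w^{1+\vartheta}\in A_1$ with $0<\vartheta\le1$, and let $\delta_2=\vartheta\delta_1/4$. Then*
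$$
w(\{\mathcal M_{\mathcal Q}>C2^{-\delta_2s}\})\le C2^{-\delta_2s}\sum_Q|Q|w_Q.
$$

*Proof.* Let $E$ be the set on the left, and put $Z=2^{\delta_1s/2}$. For $t>0$ let $\mathcal Q(t)=\{Q:Zw_Q>t\}$. With $\hat Q$ as above,
$$
\mathcal M_{\mathcal Q}\le\mathcal M_{\mathcal Q(t)}+C\sum_{Q\notin\mathcal Q(t)}\frac{|Q|}{|\hat Q|}\chi_{\hat Q}.
$$
Lemma 6.1 and Chebyshev's inequality give
$$
|E\cap\{w>t\}|\le C2^{-\delta_1s}\sum_{Zw_Q>t}|Q|+C2^{\delta_2s}\sum_{Zw_Q\le t}|Q|\frac{|\hat Q\cap\{w>t\}|}{|\hat Q|}.
$$
Integrate in $t$, using
$$
\frac1{|\hat Q|}\int_{\hat Q\cap\{w>Zw_Q\}}w\le\frac{(Zw_Q)^{-\vartheta}}{|\hat Q|}\int_{\hat Q}w^{1+\vartheta}\le CZ^{-\vartheta}w_Q.
$$
We obtain $w(E)\le C(2^{-\delta_1s}Z+2^{\delta_2s}Z^{-\vartheta})\sum_Q|Q|w_Q$, which proves the lemma. ∎

### 6.3. Proof of Theorem 1.3(b)

Now $p=1$, $p_1=\sigma'$ and $p_2=\infty$. By (2.1), both $w$ and $w^{1+\vartheta}$ are in $A_1$. By density and homogeneity, it suffices to show that $w(\{T^*f>C\})\le C\|f\|_{1,w}$ when $f$ is a finite linear combination of characteristic functions of dyadic cubes.

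Let $f=f_0+\sum_Qf_Q$ be the Calderón–Zygmund decomposition at height $1$ for Lebesgue measure. Then $|f_0|\le2^n$, and the $f_Q$ form an atomic family up to the factor $2^{n+1}$. Since $w\in A_1$,
$$
\|f_0\|_{1,w}+\sum_Q\|f_Q\|_{1,w}+\sum_Q|Q|w_Q+w\Big(\bigcup_Q5Q\Big)\le C\|f\|_{1,w}. \tag{6.1}
$$

For $R\in\mathcal B(R_{m,k})$ we have
$$
\langle w^{1/2}\rangle_{2\sigma',R}\langle w^{-1/2}\rangle_{2\sigma',R}\le\Big(\frac{K_{m,k}}{|R_{m,k}|}\Big)^{1/2}\le\frac{K_{m,k}}{|R_{m,k}|}.
$$
So part (a) applies on $L^2_w$ with $p_1=p_2=2\sigma'$. It gives
$$
w(\{T^*f_0>1\})\le C\|f_0\|_{2,w}^2\le C\|f\|_{1,w}.
$$

Outside $\bigcup_Q5Q$, the kernel $H_j[\Omega]$ acts only on those $F_{j-s}$ with $s\ge1$. Let $\gamma=\delta_2/4$, and let $\gamma_1\in(0,\gamma]$ be chosen below. For each $s$ write $H_j[\Omega]=H_j^s+V_j^s$, where $H_j^s$ is the restriction of the kernel to the set on which $|h|\le2^{\gamma s}$ and $|\Omega|\le2^{\gamma_1s}$. Let $\mathcal M^s$ be the maximal function of Section 6.1 formed with the kernels $H_j^s$. Outside $\bigcup_Q5Q$,
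$$
T^*\Big(\sum_Qf_Q\Big)\le2\sum_{s\ge1}\mathcal M^s+\sum_{s\ge1}\sum_j|V_j^s|*|F_{j-s}|. \tag{6.2}
$$

The kernels $2^{-2\gamma s}H_j^s$ have the form (5.1). By Lemma 6.2 and (6.1), we have $\mathcal M^s\le C2^{-\delta_2s/2}$ outside a set of $w$-measure $C2^{-\delta_2s}\|f\|_{1,w}$. So the first sum in (6.2) is at most $C$ outside a set of $w$-measure $C\|f\|_{1,w}$.

For the second sum we use
$$
|V_j^s|\le\sum_{m>\gamma_1s/n}|H_j[\Omega\chi_{\Theta_m}]|+2^{\gamma_1s}|H_j[1]|\,\chi_{\{|h|>2^{\gamma s}\}}.
$$
By (2.3), convolution with the first term has norm at most $C\sum_{m>\gamma_1s/n}K_m$ on $L^1_w$. The sum of these bounds over $s$ is at most $C\sum_m(m+1)K_m<\infty$.

The second term vanishes if $\sigma=\infty$, and we then take $\gamma_1=\gamma$. Otherwise define $\sigma_1\in(1,\sigma)$ by $\sigma_1'=(1+\vartheta)\sigma'$. By (2.1), $\langle w\rangle_{\sigma_1',Q}\le Cw_Q$ for all cubes $Q$, so Lemma 2.1 applies to cubes with $\sigma_1$ in place of $\sigma$. On a centered cube, the $L^{\sigma_1}$ average of $|h|\chi_{\{|h|>2^{\gamma s}\}}$ is at most $C2^{-\gamma s(\sigma/\sigma_1-1)}$. Convolution with the second term therefore has norm at most
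$$
C2^{\gamma_1s-\gamma s(\sigma/\sigma_1-1)}
$$
on $L^1_w$. This is summable in $s$ once we fix $\gamma_1<\gamma(\sigma/\sigma_1-1)$.

These bounds are uniform in $j$. Hence the second sum in (6.2) has $L^1_w$ norm at most $C\sum_Q\|f_Q\|_{1,w}$. Chebyshev's inequality and (6.1) complete the proof of Theorem 1.3. ∎
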